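\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AT}{\operatorname{AT}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Prime power divisors of Alon--Tarsi numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1992, Alon and Tarsi conjectured that, for even $n$, the numbers of even
and odd Latin squares of order $n$ are different. We show that every fixed
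prime divides their difference to a power that is at least quadratic in $n$.
For the prime $2$, the exponent is at least $0.3033\,n^2-n/4-1$. The proof
determines the greatest common divisor of the entries of the Gram matrix of the
Specht module $S^{(n^k)}$, for $n\geq k$, over the generic Hecke algebra.

The same divisibility holds for the signed number of edge colorings of any
$k$-regular bipartite multigraph with at least $2k$ vertices. In that
generality, we prove that our exponent is best possible for every prime $p$
with $p(p-1)\geq k$. The best exponent for smaller primes remains open.
\end{abstract}

\section{Introduction}

The sign of a Latin square of order $n$ is the product of the signs of its $2n$
rows and columns. Summing over all Latin squares of order $n$ gives the
\emph{Alon--Tarsi number}
\begin{equation*}
  \AT(n)=\sum_L \sgn(L).
\end{equation*}
It vanishes for odd $n\geq 3$. N.~Alon and M.~Tarsi \cite{at} conjectured that
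it is nonzero for even $n$, and R.~Huang and G.-C.~Rota \cite{hr} showed that
this would imply Rota's basis conjecture in even dimensions over fields of
characteristic zero. The two classical cases of the conjecture were both
obtained by finding a $p$-adic valuation. For an odd prime $p$, A.~Drisko
\cite{drisko} proved that $\nu_p(\AT(p+1))=2$, and D.~Glynn \cite{glynn} proved
that $\nu_p(\AT(p-1))=0$.

This raises the question of how large $\nu_p(\AT(n))$ is when $p$ is small
compared to $n$. For the total number of Latin squares, such questions go back
to R.~Alter \cite{alter}, and factorial divisors were found by B.~McKay and
I.~Wanless \cite{mw}. Divisors of $\AT(n)$ were studied by D.~Stones and
I.~Wanless \cite{sw}, who showed that Drisko's congruence modulo $p^3$ does not
extend to the other orders he had suggested. For a fixed prime, the exponents
in these results grow linearly in $n$. Our main result is that the exponent in
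$\AT(n)$ grows at least quadratically. For integers $e\geq2$ and $k\geq1$, set
\begin{equation}
  g_e(k)=\sum_{i=0}^{k-1}\left(\left\lfloor\frac{i}{e-1}\right\rfloor-
  \left\lfloor\frac{i}{e}\right\rfloor\right),\qquad
  D(k)=\prod_{p\text{ prime}}p^{\,g_p(k)+g_{p^2}(k)+g_{p^3}(k)+\cdots}.
  \label{eq:g}
\end{equation}
The product is finite because $g_e(k)=0$ for $e>k$. We prove that $D(n)$
divides $\AT(n)$.

Alon--Tarsi numbers are pairings of products of determinants \cite{hr}, and so
they are values of the invariant bilinear form on the Specht module
$S^{(n^n)}$. Their divisibility is therefore tied to a second problem, which is
to find the greatest common divisor of the entries of the Gram matrix of a
Specht module. For the rectangle $(n^k)$, G.~James \cite[Section~10]{james}
showed that this number is a multiple of $k!$ and a divisor of $k!^n$. Its
$p$-adic valuation is now called a Schaper number. M.~Fayers
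\cite{fayers-structure} proved that Schaper numbers are superadditive and
characterized the partitions for which they are at least $2$, and L.~Jolliffe
\cite{jolliffe} treated the thresholds $3$ and $4$ for $p=2$. For rectangles
with $n\geq k$, we solve the corresponding problem for the generic Hecke
algebra, and we obtain the Schaper number itself whenever $p(p-1)\geq k$.

The facts on Hecke algebras and quantum groups that we need are collected in
Section~\ref{sec:review}. In Section~\ref{sec:lower}, we prove the divisibility
by deforming $\AT(n)$ to a Laurent polynomial and bounding its order of
vanishing at each root of unity. The main step is to view the same Specht
module through two quantum groups of different ranks. The Steinberg module of
one of them forces every invariant of the other to factor through a module
whose quantum dimension vanishes to high order. Section~\ref{sec:sharp} shows
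that these orders of vanishing cannot be improved. In Section~\ref{sec:latin},
we return to Latin squares.

Our results do not decide the Alon--Tarsi conjecture in any new order. The
optimality statements concern all values of the bilinear form taken together,
and we do not determine the valuations of the single number $\AT(n)$.

\section{Review of quantum Schur--Weyl duality}\label{sec:review}

We work over commutative $\Z[v,v^{-1}]$-algebras. The Hecke algebra $H_N$ has
generators $T_1,\ldots,T_{N-1}$, which satisfy the braid relations and
$(T_i-v)(T_i+v^{-1})=0$. Let $\#$ be the automorphism $T_i\mapsto -T_i^{-1}$.
Duals of $H_N$-modules are formed using the antiautomorphism which fixes each
$T_i$.

Let $V$ be the natural module, with basis $x_1,\ldots,x_k$, of Lusztig's
divided power form $U(k)$ of the quantum group of $\mathfrak{gl}_k$. All
$U(k)$-modules are assumed to be free of finite rank and to be sums of weight
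spaces. We write $\Det$ for the module of rank one and weight $(1,\ldots,1)$.
The algebra $H_N$ acts on $V^{\otimes N}$ by $U(k)$-endomorphisms, where $T_i$
acts on the factors $i$ and $i+1$ by
\begin{equation*}
  x_a\otimes x_b\mapsto
  \begin{cases}
    v\,x_a\otimes x_a, & \text{if $a=b$,}\\
    x_b\otimes x_a, & \text{if $a<b$,}\\
    x_b\otimes x_a+(v-v^{-1})\,x_a\otimes x_b, & \text{if $a>b$.}
  \end{cases}
\end{equation*}
Each $T_i$ is self-adjoint for the bilinear form $\langle\cdot,\cdot\rangle$ in
which the tensor products of basis vectors are orthonormal. With $\ell(\pi)$
denoting the number of inversions of $\pi$, the vector
\begin{equation*}
  \delta=\sum_{\pi\in S_k}(-v)^{-\ell(\pi)}\,
  x_{\pi(1)}\otimes\cdots\otimes x_{\pi(k)}
\end{equation*}
spans a copy of $\Det$. We are interested in the $H_{kn}$-module
\begin{equation*}
  I(k,n)=\operatorname{Hom}_{U(k)}(\Det^n,V^{\otimes kn}),
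\end{equation*}
which we regard as a subset of $V^{\otimes kn}$. It contains
$\delta^{\otimes n}$. A subscript, as in $I_\C(k,n)$, indicates the ground
ring.

Fix a root of unity $\xi\in\C$ such that $\xi^2$ has order $e\geq2$. Let $\Oo$
be the localization of $\C[v]$ at $v-\xi$. Its field of fractions is $K=\C(v)$,
and its residue field is $\C$, with $v=\xi$. Recall that a partition is an
\emph{$e$-core} if none of its hook lengths is divisible by $e$, and that it is
\emph{$e$-regular} if each nonzero part occurs fewer than $e$ times. The
conjugate of $\lambda$ is denoted by $\lambda'$. We use the following standard
results.

\begin{enumerate}
  \item[(A)] Over $\C$, every $U(k)$-endomorphism of $V^{\otimes N}$ is given
  by an element of $H_N$ \cite{dps}.

  \item[(B)] Over $K$ or $\C$, the module $I(k,n)$ is the Dipper--James Specht
  module $S^{(n^k)}$, and it is generated by $\delta^{\otimes n}$. This is the
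  kernel intersection theorem \cite[Theorem~7.5]{dj}. Moreover,
  $(S^\lambda)^*\cong(S^{\lambda'})^\#$ for every partition $\lambda$
  \cite[Exercise~3.14]{mathas}.

  \item[(C)] Let $\sigma$ be an $e$-core of size $s$, and let $z_\sigma$ be the
  central idempotent of $H_s$ over $K$ which belongs to $S^\sigma$. Then
  $z_\sigma$ is defined over $\Oo$, and $z_\sigma H_s$ is a full matrix algebra
  over $\Oo$. Indeed, the Schur element of $S^\sigma$, which is a product of
  quantum hook lengths, is a unit in $\Oo$; see \cite[Chapters~7 and~9]{gp}.

  \item[(D)] Over $\C$, the Weyl module of $U(m+1)$ with highest weight
  $(e-1)(m,\ldots,1,0)$ is simple and is injective among finite-dimensional
  modules. This is the \emph{Steinberg module} $\St$; see \cite{apw} and, for
  roots of unity of arbitrary order, \cite{andersen}, \cite{negron}.

  \item[(E)] Over $\C$, if $\mu$ is an $e$-regular partition with at most $k$
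  parts, then the indecomposable tilting module $T(\mu)$ is a direct summand of
  $V^{\otimes|\mu|}$. The same is true for the algebraic group $\mathrm{GL}_k$
  in characteristic $p$, with $e=p$; see \cite[Chapter~4]{donkin}, \cite{bk}.
\end{enumerate}

Let us record three consequences. First, $I_\Oo(k,n)$ is a pure submodule of
$V^{\otimes kn}$ whose rank, by (B), equals the dimension of $I_\C(k,n)$. Its
reduction is therefore $I_\C(k,n)$. By Nakayama's lemma, it is again generated
by $\delta^{\otimes n}$.

Second, the central idempotents of $H_N$ over $K$ are self-adjoint, and $\#$
exchanges those belonging to conjugate partitions. In particular, $I_K(k,n)$ is
orthogonal to the other isotypic components of $V^{\otimes kn}$. Hence the
$U(k)$-homomorphisms $V^{\otimes kn}\to\Det^n$ over $K$ are exactly the maps
$\langle\cdot,b\rangle$ with $b\in I_K(k,n)$. Since the form has an orthonormal
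basis over $\Oo$, the same holds over $\Oo$.

Third, if the core $\sigma$ has at most $k$ parts, then (C) shows that, over
$\Oo$, the module $z_\sigma V^{\otimes s}$ is a direct sum of copies of one
module $X(\sigma)$. This module is a lattice in the simple module of highest
weight $\sigma$ over $K$. For $N\geq s$, we always let $z_\sigma$ act on the
first $s$ factors of $V^{\otimes N}$.

\section{Cyclotomic divisors}\label{sec:lower}

Let $G$ be a $k$-regular bipartite multigraph with $n$ vertices on each side,
and order the edges at each vertex. A proper edge coloring of $G$ with colors
$1,\ldots,k$ then determines a permutation at every vertex. We define the sign
of the coloring as the product of the signs of these $2n$ permutations, and let
$\varepsilon(G)$ be the sum of the signs of all proper edge colorings. Up to
sign, $\varepsilon(G)$ is independent of the orderings. For the complete
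bipartite graph with its natural orderings, $\varepsilon(K_{n,n})=\AT(n)$.

\begin{theorem}\label{thm:div}
  If $n\geq k$, then $D(k)$ divides $\varepsilon(G)$ for every $k$-regular
  bipartite multigraph $G$ with $n$ vertices on each side. In particular,
  $D(n)$ divides $\AT(n)$.
\end{theorem}

We deduce this from a statement on polynomials, in which $\Phi_e$ is the $e$th
cyclotomic polynomial.

\begin{theorem}\label{thm:gram}
  Let $n\geq k$. Over $\C[v,v^{-1}]$, the greatest common divisor of the values
  $\langle a,b\rangle$, for $a$ and $b$ in the Specht module $I(k,n)$, is
  \begin{equation}
    \prod_{e=2}^k\Phi_e(v^2)^{g_e(k)}. \label{eq:gcd}
  \end{equation}
\end{theorem}

In this section we show that \eqref{eq:gcd} is a common divisor, which is all
that Theorem~\ref{thm:div} requires. The proof of Theorem~\ref{thm:gram} is
completed in Section~\ref{sec:sharp}.

With $\xi$, $e$ and $\Oo$ as before, assume that $2\leq e\leq k$ and write
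\begin{equation*}
  k=m(e-1)+r,\qquad 1\leq r\leq e-1.
\end{equation*}
Note that $m+1\leq k$. The two staircases
\begin{equation*}
  \sigma=(m(e-1),\ldots,2(e-1),e-1),\qquad
  \sigma'=(m^{e-1},\ldots,2^{e-1},1^{e-1})
\end{equation*}
are conjugate $e$-cores of size $s=(e-1)m(m+1)/2$. Put $N=k(m+1)$, so that
\begin{equation}
  N=2s+r(m+1). \label{eq:N}
\end{equation}
We begin with the quantum group $U(m+1)$.

\begin{lemma}\label{lem:socle}
  No nonzero $H_N$-submodule of $I_\C(m+1,k)$ is annihilated by $z_\sigma$.
\end{lemma}

\begin{proof}
  Let $W$ be the natural module of $U(m+1)$ over $\C$, and consider
  \begin{equation*}
    P=\St\otimes\St\otimes\Det^r.
  \end{equation*}
  By (D), the module $P$ is injective. Comparing highest weights, we have
  $\St\cong\St^*\otimes\Det^{m(e-1)}$, and thus
  $P\cong\St\otimes\St^*\otimes\Det^k$. The coevaluation map therefore embeds
  $\Det^k$ into $P$.

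  The reduction of $X(\sigma)$, formed for $U(m+1)$, has the character of the
  simple module $\St$, and so it is isomorphic to $\St$. Hence $\St$ embeds
  into $z_\sigma W^{\otimes s}$. Also, $\Det^r$ embeds into
  $W^{\otimes r(m+1)}$. By \eqref{eq:N}, the tensor product of these maps is an
  embedding
  \begin{equation*}
    \iota:P\to W^{\otimes N}\qquad\text{with}\qquad z_\sigma\iota=\iota.
  \end{equation*}

  Now let $a\in I_\C(m+1,k)$ be nonzero, so that $a$ spans a copy of $\Det^k$
  in $W^{\otimes N}$. Since $P$ is injective, an embedding of this copy into
  $P$ extends to a homomorphism $\varphi:W^{\otimes N}\to P$. By (A), the
  endomorphism $\iota\varphi$ is given by some $h\in H_N$. We find that
  \begin{equation*}
    z_\sigma ha=\iota(\varphi(a))\neq0,
  \end{equation*}
  and so $z_\sigma$ does not annihilate $H_Na$.
\end{proof}

Duality turns this into a statement for $U(k)$.

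\begin{lemma}\label{lem:generate}
  If $n\geq m+1$, then $I_\Oo(k,n)=H_{kn}\,z_{\sigma'}\,I_\Oo(k,n)$.
\end{lemma}

\begin{proof}
  Suppose first that $n=m+1$, and let $Q$ be the quotient of $I_\C(k,m+1)$ by
  $H_Nz_{\sigma'}I_\C(k,m+1)$. Then $z_{\sigma'}$ annihilates $Q$ as well as
  $Q^*$. By (B), the latter is a submodule of
  \begin{equation*}
    I_\C(k,m+1)^*\cong I_\C(m+1,k)^\#.
  \end{equation*}
  Twisting by $\#$, we obtain a submodule of $I_\C(m+1,k)$ which is annihilated
  by $z_\sigma$. Lemma~\ref{lem:socle} shows that $Q=0$, and the claim over
  $\Oo$ follows from Nakayama's lemma.

  In particular, $\delta^{\otimes(m+1)}\in H_Nz_{\sigma'}I_\Oo(k,m+1)$. For
  larger $n$, we tensor this relation on the right with
  $\delta^{\otimes(n-m-1)}$. It follows that $H_{kn}z_{\sigma'}I_\Oo(k,n)$
  contains the generator $\delta^{\otimes n}$.
\end{proof}

From now on, $X$ denotes the $U(k)$-module $X(\sigma')$ over $\Oo$. It is
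defined because $\sigma'$ has $m(e-1)<k$ parts. By Weyl's formula, its quantum
dimension is
\begin{equation}
  \dim_vX=\prod_{1\leq i<j\leq k}\frac{[\beta_i-\beta_j]}{[j-i]},
  \qquad \beta_i=\sigma'_i+k-i,\qquad [t]=\frac{v^t-v^{-t}}{v-v^{-1}}.
  \label{eq:weyl}
\end{equation}

\begin{lemma}\label{lem:dim}
  The quantum dimension $\dim_vX$ vanishes to order exactly $g_e(k)$ at
  $v=\xi$.
\end{lemma}

\begin{proof}
  For $t>0$, the quantum integer $[t]$ has a simple zero at $\xi$ if $e$
  divides $t$, and is nonzero at $\xi$ otherwise. We thus need to count pairs
  that are congruent modulo $e$.

  The numbers $\beta_k<\cdots<\beta_1$ are the $k$ smallest nonnegative
  integers not congruent to $r$ modulo $e$. They run cyclically through $e-1$
  residue classes, so the $(i+1)$st of them is congruent to exactly
  $\lfloor i/(e-1)\rfloor$ of the smaller ones. For the numbers
  $0,1,\ldots,k-1$, which account for the denominator of \eqref{eq:weyl}, the
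  corresponding count is $\lfloor i/e\rfloor$. Summing over $i$ gives
  \eqref{eq:g}.
\end{proof}

The next lemma is the usual partial trace argument. Quantum dimensions are used
in a similar way by T.~Heidersdorf and H.~Wenzl \cite{hw} to measure the
vanishing of traces on tensor ideals.

\begin{lemma}\label{lem:trace}
  For any $U(k)$-module $Y$ over $\Oo$, every composite of homomorphisms
  $\Det^n\to X\otimes Y\to\Det^n$ is divisible by $\dim_vX$.
\end{lemma}

\begin{proof}
  After replacing $Y$ with $Y\otimes\Det^{-n}$, we may assume that $n=0$. A
  homomorphism $\Oo\to X\otimes Y$ is the coevaluation $\Oo\to X\otimes X^*$
  followed by $1\otimes\alpha$, for some homomorphism $\alpha:X^*\to Y$. Our
  composite is thus the coevaluation followed by an invariant functional on
  $X\otimes X^*$. Since $X$ is absolutely simple over $K$, these functionals
  form a free $\Oo$-module of rank one. The quantum trace is a generator,
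  because it takes unit values on products of dual weight basis vectors. Its
  composite with the coevaluation is $\dim_vX$.
\end{proof}

\begin{corollary}\label{cor:vanish}
  If $n\geq m+1$ and $a,b\in I_\Oo(k,n)$, then $\langle a,b\rangle$ vanishes to
  order at least $g_e(k)$ at $v=\xi$.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:generate} and the self-adjointness of the $T_i$, it is
  enough to treat the case $a=z_{\sigma'}a$. Then $a$ lies in
  $z_{\sigma'}V^{\otimes s}\otimes Y$ with $Y=V^{\otimes(kn-s)}$, which is a
  direct sum of copies of $X\otimes Y$. As $\langle\cdot,b\rangle$ is a
  homomorphism to $\Det^n$, the value $\langle a,b\rangle$ is a sum of
  composites $\Det^n\to X\otimes Y\to\Det^n$. The claim follows from
  Lemmas~\ref{lem:dim} and \ref{lem:trace}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
  List the $kn$ edges of $G$ by going through the vertices on one side, using
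  the given order at each vertex. Doing the same on the other side results in a
  second list, which differs from the first by a permutation $w\in S_{kn}$. The
  basis vectors of $V^{\otimes kn}$ correspond to arbitrary edge colorings. At
  $v=1$, the vector $\delta^{\otimes n}$ is the signed sum of the colorings
  that are proper on the first side, and $w\delta^{\otimes n}$ is the analogous
  sum for the second side. Let $T_w\in H_{kn}$ be the product of the $T_i$
  along a reduced word for $w$. Then
  \begin{equation*}
    E(v)=\langle\delta^{\otimes n},T_w\delta^{\otimes n}\rangle\in\Z[v,v^{-1}]
  \end{equation*}
  satisfies $E(1)=\varepsilon(G)$.

  Since $n\geq k\geq m+1$, Corollary~\ref{cor:vanish} applies at every root of
  \eqref{eq:gcd}. Hence \eqref{eq:gcd} divides $E(v)$ in $\C[v,v^{-1}]$. It is
  a monic polynomial with integer coefficients, so the quotient lies in
  $\Z[v,v^{-1}]$. Finally, $\Phi_e(1)=p$ if $e$ is a power of the prime $p$,
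  and $\Phi_e(1)=1$ for all other $e\geq2$. The value of \eqref{eq:gcd} at
  $v=1$ is therefore $D(k)$.
\end{proof}

\section{Optimality of the exponents}\label{sec:sharp}

To see that nothing was lost in Corollary~\ref{cor:vanish}, we show that
$\dim_vX$ is itself a value of the bilinear form. Besides (E), we use the basic
properties of tilting modules \cite{donkin}, \cite[Chapter~E]{jantzen}. They
are closed under duals, tensor products and direct summands, they are
determined by their characters, and homomorphisms between them lift from the
residue field to $\Oo$.

\begin{lemma}\label{lem:attain}
  If $n\geq m+1$, then there are $a,b\in I_\Oo(k,n)$ such that
  $\langle a,b\rangle=\dim_vX$.
\end{lemma}

\begin{proof}
  The module $X$ is a direct summand of $V^{\otimes s}$, and so it is tilting.
  Hence $X^*\otimes\Det^n$ is tilting as well. Its character is the Weyl
  character of
  \begin{equation*}
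    \mu=(n^r,(n-1)^{e-1},\ldots,(n-m)^{e-1}),
  \end{equation*}
  so its reduction is $T(\mu)$. The partition $\mu$ is $e$-regular of size
  $kn-s$. By (E), and after lifting the inclusion and the projection to $\Oo$,
  we see that $X^*\otimes\Det^n$ is a direct summand of $V^{\otimes(kn-s)}$.

  Consequently, $X\otimes X^*\otimes\Det^n$ is a direct summand of
  $V^{\otimes kn}$. Let $a$ be the vector given by the coevaluation. The
  quantum trace, extended by zero on a complement, is a homomorphism
  $V^{\otimes kn}\to\Det^n$. It is thus of the form $\langle\cdot,b\rangle$
  with $b\in I_\Oo(k,n)$, and $\langle a,b\rangle=\dim_vX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gram}]
  It suffices to compare orders of vanishing at each $\xi\in\C^\times$. If
  $\xi^2$ has order $e$ with $2\leq e\leq k$, then the greatest common divisor
  vanishes to order $g_e(k)$, by Corollary~\ref{cor:vanish} together with
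  Lemmas~\ref{lem:dim} and \ref{lem:attain}. At every other $\xi$, the value
  \begin{equation*}
    \langle\delta^{\otimes n},\delta^{\otimes n}\rangle
    =\prod_{t=1}^k\left(1+v^{-2}+\cdots+v^{-2(t-1)}\right)^n
  \end{equation*}
  is nonzero.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:gram} locates the first nonzero layer of the Jantzen
  filtration of $S^{(n^k)}$ at a complex root of unity. The upper bound should
  be compared with the $q$-analog of James's regularization theorem due to
  Fayers \cite{fayers-reg}, which gives the degree of one distinguished
  composition factor of every Specht module. The lower bound is a restriction
  on all composition factors.
\end{remark}

Greatest common divisors need not commute with the specialization $v=1$. Let
$\Gamma(k,n)$ be the greatest common divisor of the integers $\varepsilon(G)$,
as $G$ ranges over the $k$-regular bipartite multigraphs with $n$ vertices on
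each side. The integral Specht module is spanned by the polytabloids
$w\delta^{\otimes n}$, so $\Gamma(k,n)$ is the number considered by James for
the partition $(n^k)$.

\begin{theorem}\label{thm:schaper}
  Let $n\geq k$, and let $p$ be a prime. Then
  \begin{equation}
    \sum_{j\geq1}g_{p^j}(k)\leq\nu_p(\Gamma(k,n))\leq
    \sum_{j\geq1}\sum_{i=0}^{k-1}\left(
    \left\lfloor\frac{i}{p^j-p^{j-1}}\right\rfloor-
    \left\lfloor\frac{i}{p^j}\right\rfloor\right). \label{eq:schaper}
  \end{equation}
  In particular, $\nu_p(\Gamma(k,n))=g_p(k)$ whenever $p(p-1)\geq k$.
\end{theorem}

\begin{proof}
  The lower bound is Theorem~\ref{thm:div}. If $p>k$, then both bounds are
  zero, and $\Gamma(k,n)$ is prime to $p$ because it divides $k!^n$. We may
  therefore assume that $p\leq k$.

  We repeat the proof of Lemma~\ref{lem:attain} with $v=1$ and $e=p$, replacing
  $\Oo$ with the $p$-adic integers $\Z_p$ and $U(k)$ with the group scheme
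  $\mathrm{GL}_k$. Statement (C) remains true because a $p$-core labels a block
  of defect zero, and (E) was stated for this case. We obtain semi-invariants
  $a,b$ over $\Z_p$ with $\langle a,b\rangle=\dim X$. The Specht lattice is a
  pure submodule of tensor space \cite[Section~8]{james}, so $a$ and $b$ are
  $\Z_p$-linear combinations of polytabloids. Hence
  \begin{equation*}
    \nu_p(\Gamma(k,n))\leq\nu_p(\dim X)
    =\sum_{1\leq i<j\leq k}\bigl(\nu_p(\beta_i-\beta_j)-\nu_p(j-i)\bigr).
  \end{equation*}
  Modulo $p^j$, the numbers $\beta_k,\ldots,\beta_1$ run cyclically through
  $p^j-p^{j-1}$ residue classes. Counting congruent pairs as in
  Lemma~\ref{lem:dim}, for each $j\geq1$, gives the upper bound.

  If $k\leq p(p-1)$, then all terms with $j\geq2$ vanish on both sides of
  \eqref{eq:schaper}, and the terms with $j=1$ are both equal to $g_p(k)$.
\end{proof}

\begin{example}\label{eg:three}
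  Up to isomorphism, there are five cubic bipartite multigraphs on six
  vertices. For these, $|\varepsilon(G)|$ takes the values $0,24,24,72,216$.
  Thus $\Gamma(3,3)=24$, while $D(3)=12$. Here the upper bound in
  \eqref{eq:schaper} is attained at $p=2$, and the condition $p(p-1)\geq k$
  cannot simply be dropped.
\end{example}

\section{Consequences for Latin squares}\label{sec:latin}

Table~\ref{tbl:at} compares $D(n)$ with the first few Alon--Tarsi numbers,
whose values can be found in \cite{sw}.

\begin{table}[h]\centering
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{|c|l|l|}
    \hline
    $n$ & $\AT(n)$ & $D(n)$\\
    \hline
    $2$ & $2$ & $2$\\
    \hline
    $4$ & $2^6\cdot3^2$ & $2^5\cdot3$\\
    \hline
    $6$ & $2^{15}\cdot3^5\cdot5^2$ & $2^{10}\cdot3^3\cdot5$\\
    \hline
    $8$ & $2^{28}\cdot3^{10}\cdot5^3\cdot7^2\cdot13$ &
    $2^{20}\cdot3^5\cdot5\cdot7$\\
    \hline
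  \end{tabular}
  \caption{\label{tbl:at}Alon--Tarsi numbers and the divisors from
  Theorem~\ref{thm:div}}
\end{table}

\begin{example}
  The smallest even order not covered by the theorems of Drisko and Glynn is
  $26$. Theorem~\ref{thm:div} shows that $\AT(26)$ is divisible by
  \begin{equation*}
    D(26)=2^{204}\cdot3^{61}\cdot5^{18}\cdot7^8\cdot11^3\cdot13^3\cdot
    17\cdot19\cdot23.
  \end{equation*}
  In comparison, the order $26!^3$ of the group that permutes rows, columns and
  symbols contains the primes $2$ and $3$ only to the powers $69$ and $30$.
\end{example}

The next result makes the quadratic growth explicit.

\begin{corollary}\label{cor:quadratic}
  For every prime $p$ and all $n\geq1$,
  \begin{equation*}
    \nu_p(\AT(n))\geq c_pn^2-\frac n4-1,\qquad
    c_p=\sum_{j\geq1}\frac{1}{2p^j(p^j-1)}.
  \end{equation*}
  In particular, $c_2=0.3033\ldots$ and $c_3=0.0910\ldots$.
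\end{corollary}

\begin{proof}
  If $t$ is the remainder of $n$ modulo $d$, then
  \begin{equation*}
    \sum_{i=0}^{n-1}\left\lfloor\frac id\right\rfloor
    =\frac{n^2}{2d}-\frac n2+\frac{t(d-t)}{2d}.
  \end{equation*}
  The last term lies between $0$ and $d/8$, so that
  \begin{equation*}
    g_e(n)\geq\frac{n^2}{2e(e-1)}-\frac e8.
  \end{equation*}
  We sum this over the powers $e=p^j\leq n$, whose total is at most $2n$. The
  omitted terms of $c_pn^2$ add up to less than $1$, because the first is less
  than $1/2$ and each further one is at most a quarter of its predecessor.
\end{proof}

For even $n$, the sign of a Latin square is constant on isotopy classes, that
is, on the orbits of $S_n^3$. Writing $\operatorname{Atp}(L)$ for the
stabilizer of $L$, we have
\begin{equation}
  \frac{\AT(n)}{n!^3}=\sum_{[L]}\frac{\sgn(L)}{|\operatorname{Atp}(L)|},
  \label{eq:mass}
\end{equation}
where the sum is over isotopy classes. Drisko's theorem says that, for $n=p+1$,
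this rational number has $p$ in its denominator, which can be detected from the
squares with a symmetry of order $p$ alone. No such proof is available for a
small prime, however large the $p$-groups of symmetries that are taken into
account.

\begin{corollary}\label{cor:mass}
  If $n$ is even and $p\leq n/11$, then the denominator of \eqref{eq:mass} is
  not divisible by $p$.
\end{corollary}

\begin{proof}
  By \eqref{eq:g}, the number $g_p(n)$ counts the pairs $(i,t)$ with $i<n$,
  $t\geq1$ and $t(p-1)\leq i<tp$. Let $M=\lfloor n/p\rfloor$. Each $t\leq M$
  contributes $t$ pairs, so $g_p(n)\geq M(M+1)/2$. On the other hand,
  $\nu_p(n!)=M+\nu_p(M!)\leq2M-1$. It remains to observe that
  $M(M+1)/2\geq3(2M-1)$ for $M\geq11$.
\end{proof}

\section{Conclusion and open questions}

Theorem~\ref{thm:gram} determines the common divisor of the Gram matrix of
$S^{(n^k)}$, for $n\geq k$, over the generic Hecke algebra.
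Theorem~\ref{thm:schaper} does the same for the symmetric group at all primes
with $p(p-1)\geq k$. For a fixed prime and large $k$, a gap remains: the two
sides of \eqref{eq:schaper} are asymptotic to $c_pk^2$ and $k^2/(2(p-1)^2)$.
Example~\ref{eg:three} shows that there are divisors which are not explained by
cyclotomic factors. Does $\nu_p(\Gamma(k,k))/k^2$ converge, and what is its
limit? Lemma~\ref{lem:socle} relies on the injectivity of the Steinberg module,
which fails for $\mathrm{GL}_{m+1}$ in characteristic $p$, so a further idea
seems to be needed.

All four entries of Table~\ref{tbl:at} satisfy $\nu_2(\AT(n))=\binom n2$, which
is the upper bound in \eqref{eq:schaper} for $p=2$ and $k=n$. We do not know
whether this pattern continues. Any finite upper bound for $\nu_2(\AT(n))$,
valid for all even $n$, would prove the Alon--Tarsi conjecture.

\end{document}
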